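\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rees}{\mathcal{R}}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\supp}{Supp}

\title{A factorially closed counterexample to Hilbert's fourteenth problem in four variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a field of characteristic zero. We give an explicit factorially closed subalgebra of the polynomial ring in four variables over $k$ which is not finitely generated. Its transcendence degree is three. Both numbers are the smallest possible, and the example completes the list of dimensions in which Hilbert's fourteenth problem has a positive answer for factorially closed subalgebras. The polynomial ring is flat over our subalgebra, and the associated morphism of spectra misses exactly one point. The example is a special case of a construction which embeds Rees algebras of valuations at infinity of the affine plane as factorially closed subalgebras in four variables.
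\end{abstract}

\section{Introduction}\label{sec-intro}

A subring $A$ of an integral domain $B$ is called {\em factorially closed} iff for all $f,g\in B$, the condition $fg\in A\setminus\{0\}$ implies that $f,g\in A$. Throughout this article $k$ is a field of characteristic zero. Hilbert's fourteenth problem asks whether $L\cap k[x_1,\ldots,x_n]$ is a finitely generated $k$-algebra for every field $L$ between $k$ and $k(x_1,\ldots,x_n)$. Every factorially closed subalgebra of a polynomial ring is an intersection of this kind. The class includes all rings of invariants of unipotent groups, and in particular all kernels of locally nilpotent derivations \cite{freudenburg-book}. It is studied in its own right in \cite{cgm}.

Write $\tau$ for the transcendence degree of the subalgebra over $k$. Zariski \cite{zariski} proved that Hilbert's problem has a positive answer if $\tau\le2$. Counterexamples were found by Nagata \cite{nagata} for $(n,\tau)=(32,4)$, by Roberts \cite{roberts} for $(7,6)$, by Freudenburg \cite{freudenburg-six} for $(6,5)$, and by Daigle and Freudenburg \cite{df} for $(5,4)$. The last of these is the kernel of a locally nilpotent derivation, so it is factorially closed. Kuroda then settled the unrestricted problem with counterexamples for $(4,3)$ and $(3,3)$ \cite{kuroda-four,kuroda-three,kuroda-mod}, among them kernels of derivations in four variables \cite{kuroda-der}. As far as we know, none of the known counterexamples with $\tau=3$ is factorially closed. For instance, each algebra produced by the general construction of \cite{kuroda-mod} contains a non-zero multiple of one of the variables, but not that variable. Thus $(5,4)$ has remained the smallest factorially closed counterexample, in both $n$ and $\tau$. In this article we lower it to $(4,3)$, which is optimal.

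\subsection{The question}

\begin{question}\label{question}
For which pairs $(n,\tau)$ is every factorially closed $k$-subalgebra of $k[x_1,\ldots,x_n]$ of transcendence degree $\tau$ finitely generated?
\end{question}

\begin{rem}\label{known-remark}
The answer is positive for $\tau\le2$ by Zariski's theorem. It is also positive for $\tau=n$, since then the subalgebra is the whole ring (Lemma \ref{closed-lemma}). For $4\le\tau<n$ it is negative, as one sees by adjoining variables to the example of \cite{df}. The remaining case is $\tau=3$, $n\ge4$.
\end{rem}

\subsection{The answers}

\subsubsection{An explicit counterexample}

\begin{thm}\label{main-thm}
In the polynomial ring $B:=k[p,q,r,s]$ set
\begin{align*}
t&:=p+r+pqr,\\
X&:=(1+pq)^5+t^8(q+r),\\
Y&:=(1+pq)^2+t^7(1+qr)^5+t^8s,
\end{align*}
and let $A:=k(t,X,Y)\cap B$. Then
\begin{enumerate}
\item\label{main-closed} $A$ is factorially closed in $B$ and has transcendence degree $3$.
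\item\label{main-infinite} $A$ is not Noetherian. In particular it is not finitely generated over $k$.
\item\label{main-flat} $B$ is flat over $A$, and the image of $\spec B\to\spec A$ is the complement of a single closed point.
\item\label{main-kernel} $A$ is the kernel of the derivation $f\mapsto\det\dfrac{\partial(t,X,Y,f)}{\partial(p,q,r,s)}$ of $B$.
\end{enumerate}
\end{thm}

\begin{cor}[Answer to Question \ref{question}]\label{table-cor}
Let $0\le\tau\le n$. All factorially closed $k$-subalgebras of $k[x_1,\ldots,x_n]$ of transcendence degree $\tau$ are finitely generated iff $\tau\le2$ or $\tau=n$.
\end{cor}

\begin{rem}
The missing point in Assertion \ref{main-flat} cannot be avoided, since a ring with a faithfully flat Noetherian extension is itself Noetherian.
\end{rem}

\begin{rem}\label{lnd-remark}
We do not decide whether kernels of {\em locally nilpotent} derivations in four variables are finitely generated (Bhatwadekar and Daigle \cite{bd} proved that they are if they contain a variable). Our algebra is not such a kernel; see Remark \ref{not-lnd}. Theorem \ref{main-thm} shows that finite generation of these kernels cannot follow from factorial closedness alone, even together with flatness. We also make no claim in positive characteristic.
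\end{rem}

\subsubsection{Answer in terms of semidegrees}

Let $\xi,\eta$ be indeterminates, $m\ge1$ and $e$ be integers, and $\phi\in k[\xi,\xi^{-1}]$ be a Laurent polynomial all of whose exponents exceed $e$. The {\em semidegree} associated to $(m,\phi,e)$ is the function
\begin{equation}\label{delta-defn}
\delta(f):=\deg_\xi f\bigl(\xi^m,\ \phi(\xi)+\eta\xi^e\bigr),\qquad f\in k[x,x^{-1},y],
\end{equation}
with $\delta(0)=-\infty$. For $k=\cc$, the order of pole along any divisorial valuation of $\cc(x,y)$ at which $x$ has a pole is of this form (see \cite[Chapter 4]{fj} and \cite[Section 3.2]{mondal}). The {\em Rees algebra} of $\delta$ is
\[
\rees_\delta:=\bigoplus_{d\in\zz}\{f\in k[x,y]:\delta(f)\le d\}\,t^d\ \subseteq\ k[x,y,t,t^{-1}].
\]

\begin{thm}\label{rees-thm}
For every semidegree $\delta$ as in \eqref{delta-defn} with $m\ge2$, the algebra $\rees_\delta$ is isomorphic to a factorially closed subalgebra of $k[p,q,r,s]$.
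\end{thm}

The algebra of Theorem \ref{main-thm} corresponds to
\begin{equation}\label{special}
m=5,\qquad \phi=\xi^2+\xi^{-5},\qquad e=-6.
\end{equation}

\begin{rem}\label{credit-remark}
The semidegree \eqref{special} is due to Mondal \cite{mondal}, who showed that it corresponds to a non-algebraic normal compactification of $\cc^2$. He attaches to a semidegree on $\cc[x,y]$ a computable finite sequence in $\cc[x,x^{-1},y]$, its {\em key forms}. Mondal and Netzer \cite[Section 4]{mn} proved that $\rees_\delta$ is not finitely generated if $\delta$ is positive on non-constant polynomials and its last key form is not a polynomial. So the failure of finite generation for the abstract algebra is known, and each such $\delta$ with $m\ge2$ gives a further counterexample through Theorem \ref{rees-thm}. The new point is the embedding. For \eqref{special} we include a direct proof over $k$ of everything we use.
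\end{rem}

\subsection{Comments on the structure of the proof}

The polynomials in Theorem \ref{main-thm} come from the matrix identity
\[
\begin{pmatrix}1&p\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\q&1\end{pmatrix}
\begin{pmatrix}1&r\\0&1\end{pmatrix}
=\begin{pmatrix}1+pq&t\\q&1+qr\end{pmatrix}.
\]
Taking determinants shows that $u:=1+pq$ is invertible modulo the irreducible polynomial $t$. Hence $u/t$ can play the role of $\xi$ in \eqref{delta-defn} to any prescribed $t$-adic order, negative powers included. The summand $t^8(q+r)$ of $X$ lies beyond that order. Its purpose is to make every fibre of $(t,X,Y)$ over $\{t\ne0\}$ irreducible. Note that the map $(t,X)$ from three-space to the plane omits the origin. By a theorem of Bonnet \cite{bonnet} this cannot happen for the quotient map of an action of the additive group on $\cc^3$.

Section \ref{sec-background} collects two elementary facts. In Section \ref{sec-main} we deduce the results above from Propositions \ref{embedding-prop} and \ref{special-prop}, which we prove in Sections \ref{sec-embedding} and \ref{sec-special} respectively.

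\section{Background: factorially closed subrings and leading terms}\label{sec-background}

\begin{lemma}\label{closed-lemma}
Let $A$ be a factorially closed subring of a domain $B$. Then every element of $B$ which is algebraic over $\Frac A$ belongs to $A$. In particular $A=\Frac A\cap B$.
\end{lemma}

\begin{proof}
If $f\ne0$ is algebraic over $\Frac A$, there is a relation $a_lf^l+\cdots+a_1f+a_0=0$ with $a_i\in A$ and $a_0\ne0$. Then $f$ divides $a_0$ in $B$, so that $f\in A$.
\end{proof}

\begin{defn}\label{lt-defn}
Let $\delta$ be as in \eqref{delta-defn}. For $f\in k[x,x^{-1},y]$ write $\tilde f:=f(\xi^m,\phi(\xi)+\eta\xi^e)$. Since the two arguments are algebraically independent, $f\mapsto\tilde f$ is injective. For $f\ne0$, the {\em leading term} $\lt(f)=g(\eta)\xi^{\delta(f)}$ is the term of highest degree of $\tilde f$ as a Laurent polynomial in $\xi$ with coefficients in $k[\eta]$. We denote by $\gr_\delta\subseteq k[\xi,\xi^{-1},\eta]$ the $k$-span of the leading terms of the non-zero elements of $k[x,y]$.
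\end{defn}

Sending $ft^d\in\rees_\delta$ to the term of degree $d$ of $\tilde f$ defines a surjective homomorphism of graded rings
\begin{equation}\label{gr-map}
\lambda:\rees_\delta\to\gr_\delta,\qquad\ker\lambda=t\rees_\delta.
\end{equation}
Indeed, $\lambda(ft^d)=0$ iff $\delta(f)\le d-1$.

\section{Proof of the main results}\label{sec-main}

Let $B_0:=k[p,q,r]$, $B:=B_0[s]$, $u:=1+pq$ and $t:=p+r+pqr$. Then
\begin{equation}\label{identities}
t=p+ur=p(1+qr)+r,\qquad u(1+qr)=1+qt.
\end{equation}
The polynomial $t$ is irreducible, since it has degree one in $p$ with coprime coefficients. Consequently the units of $B[1/t]$ are the elements $ct^i$ with $c\in k^*$ and $i\in\zz$. We denote residues modulo $t$ by a bar. By \eqref{identities},
\begin{equation}\label{residue-ring}
B_0/tB_0\cong k[q,r,(1+qr)^{-1}],\qquad\bar u=(1+qr)^{-1}.
\end{equation}
In particular $u$ is invertible modulo every power of $t$.

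Fix $(m,\phi,e)$ with $m\ge2$, and let $\delta$ be the associated semidegree. Choose an integer $a>e$ such that $\phi=\sum_{e<j\le a}c_j\xi^j$, and set $N:=a-e$. Pick $h\in B_0$ such that
\begin{equation}\label{h-defn}
h=\sum_jc_jt^{a-j}u^j\quad\text{in }B_0/t^NB_0,
\end{equation}
and define
\[
X:=u^m+t^N(q+r),\qquad Y:=h+t^Ns,\qquad R:=k[t,t^{-1},X,Y]\subseteq B[1/t].
\]
Let $\iota:k[x,y,t,t^{-1}]\to R$ be the surjective $k$-algebra homomorphism given by
\[
x\mapsto X/t^m,\qquad y\mapsto Y/t^a,\qquad t\mapsto t.
\]
For \eqref{special} we take $a=2$, $N=8$ and $h=u^2+t^7(1+qr)^5$. This choice satisfies \eqref{h-defn} and gives the polynomials $X,Y$ of Theorem \ref{main-thm}.

\begin{prop}\label{embedding-prop}
\mbox{}
\begin{enumerate}
\item\label{rees-assertion} $\iota$ is an isomorphism, and $\iota(\rees_\delta)=R\cap B$.
\item\label{residue-assertion} There is $\sigma\in B/tB$ such that $B/tB=(B_0/tB_0)[\sigma]$ is a polynomial ring in $\sigma$, and for every $\Phi\in\rees_\delta$ the residue of $\iota(\Phi)$ is obtained from $\lambda(\Phi)$ by substituting $\xi=\bar u$, $\eta=\sigma$.
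\item\label{closed-assertion} $B[1/t]$ is a free $R$-module. Moreover, for all $l\ge0$ and new indeterminates $z_1,\ldots,z_l$, the ring $R[z_1,\ldots,z_l]$ is factorially closed in $B[1/t][z_1,\ldots,z_l]$.
\end{enumerate}
\end{prop}

\begin{prop}\label{special-prop}
Let $\delta$ be the semidegree given by \eqref{special}.
\begin{enumerate}
\item\label{strict-assertion} $\delta(f)>2\deg_\eta\lt(f)$ for every non-constant $f\in k[x,y]$.
\item\label{sequence-assertion} For each $n\ge1$ there is $f_n\in k[x,y]$ with $\delta(f_n)=2n+1$ and $\deg_\eta\lt(f_n)=n-1$.
\item\label{local-assertion} The localization of $\rees_\delta$ at $xt^5$ is finitely generated over $k$, and $\gr_\delta[\xi^{-5}]=k[\xi,\xi^{-1},\eta]$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{rees-thm}]
By Proposition \ref{embedding-prop}, $\rees_\delta\cong R\cap B$ and $R$ is factorially closed in $B[1/t]$. If $f,g\in B$ and $fg$ is a non-zero element of $R\cap B$, it follows that $f,g\in R\cap B$.
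\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Let $\delta$ be given by \eqref{special}. We have just seen that $R\cap B$ is factorially closed in $B$. Its field of fractions is $k(t,X,Y)$, so Lemma \ref{closed-lemma} gives $A=R\cap B\cong\rees_\delta$. Since $\iota$ is injective, $t,X,Y$ are algebraically independent. This proves Assertion \ref{main-closed}. The determinant in Assertion \ref{main-kernel} vanishes iff $f$ is algebraic over $k(t,X,Y)$, so that assertion also follows from Lemma \ref{closed-lemma}.

We now prove Assertion \ref{main-infinite}. By \eqref{gr-map}, $A/tA\cong\gr_\delta$. Assertion \ref{strict-assertion} of Proposition \ref{special-prop} shows that $\delta$ is positive on non-constant polynomials. Therefore $\gr_\delta$ is non-negatively graded, and its component of degree zero is $k$. If $A$ were Noetherian, $\gr_\delta$ would be generated as a $k$-algebra by finitely many non-zero homogeneous elements $g_i(\eta)\xi^{d_i}$ with $d_i>0$. Each is the leading term of a non-constant polynomial, so that $\rho:=\max_i(\deg g_i)/d_i<1/2$. Every homogeneous element $g(\eta)\xi^d$ of $\gr_\delta$ would then satisfy $\deg g\le\rho d$. For $\lt(f_n)$ this reads $n-1\le\rho(2n+1)$, which is false for large $n$.

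It remains to prove Assertion \ref{main-flat}. Since $A[1/t]=R$, the ring $B[1/t]$ is free, and hence faithfully flat, over $A[1/t]$. The ring $A':=A[1/X]$ is Noetherian by Assertion \ref{local-assertion} of Proposition \ref{special-prop}. The residue $\bar X=\bar u^5$ is a unit of $B/tB$. By the same assertion and Assertion \ref{residue-assertion} of Proposition \ref{embedding-prop}, the induced map $A'/tA'\to B/tB$ is the inclusion
\[
k[\bar u,\bar u^{-1}][\sigma]\subseteq(B_0/tB_0)[\sigma].
\]
This inclusion is faithfully flat by \eqref{residue-ring}, because $k[q,r]$ is free over $k[qr]$. As $t$ is a non-zero-divisor in $A'$ and in $B$, the local criterion of flatness \cite[Theorem 22.3]{matsumura} shows that $B_{\mathfrak q}$ is flat over $A'$ for every prime $\mathfrak q$ of $B$ containing $t$. Thus $B$ is flat over $A$, and the image of $\spec B$ consists of the primes which do not contain both $t$ and $X$.

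We have to show that exactly one prime of $\gr_\delta$ contains $\xi^5$. Define the {\em excess} of a monomial $\eta^j\xi^d$ to be $d-2j$. We claim that $\gr_\delta$ contains every monomial of excess $\varepsilon\ge7$. Indeed, write $\varepsilon-3=5i+2l$ with $i,l\ge0$. Then $\lt(x^iy^lf_{j+1})$ is a non-zero multiple of $\eta^j\xi^{\varepsilon+2j}$ plus monomials of smaller degree in $\eta$ and larger excess, so the claim follows by induction on $j$. On the other hand, all monomials of a homogeneous element $\gamma\in\gr_\delta$ of positive degree have excess at least $1$, by Assertion \ref{strict-assertion} of Proposition \ref{special-prop}. The claim therefore gives $\gamma^{12}\in\xi^5\gr_\delta$. So the radical of $\xi^5\gr_\delta$ is the homogeneous maximal ideal, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{table-cor}]
Zariski's theorem \cite{zariski} states that $L\cap k[x_1,\ldots,x_n]$ is finitely generated whenever the intermediate field $L$ has transcendence degree at most $2$ over $k$. Together with Lemma \ref{closed-lemma} this settles the case $\tau\le2$. If $\tau=n$, the same lemma shows that the subalgebra is the whole polynomial ring.

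Now let $3\le\tau<n$, and let $A\subseteq B$ be as in Theorem \ref{main-thm}. Write $\mathbf z:=(z_1,\ldots,z_{\tau-3})$. By Assertion \ref{closed-assertion} of Proposition \ref{embedding-prop}, $A[\mathbf z]=R[\mathbf z]\cap B[\mathbf z]$ is factorially closed in $B[\mathbf z]$. The latter ring is factorially closed in $B[z_1,\ldots,z_{n-4}]$, and hence so is $A[\mathbf z]$. Finally, $A[\mathbf z]$ has transcendence degree $\tau$, and it is not finitely generated because it maps onto $A$.
\end{proof}

\section{Proof of Proposition \ref{embedding-prop}}\label{sec-embedding}

\subsection{The order of vanishing along $t=0$}

\begin{proof}[Proof of Assertions \ref{rees-assertion} and \ref{residue-assertion}]
Let $\hat B_0$ be the $t$-adic completion of $B_0$. The ring $\hat B_0[s]$ has no $t$-torsion, and $\hat B_0[s]/(t^i)=B/(t^i)$ for all $i$. We may therefore compute $t$-adic orders and residues of elements of $B[1/t]$ in $\hat B_0[s][1/t]$.

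The element $u$ is a unit of $\hat B_0$. By means of the binomial series define
\[
\hat u:=u\,\bigl(1+t^Nu^{-m}(q+r)\bigr)^{1/m}\in\hat B_0.
\]
Then $\hat u$ is a unit, $\hat u^m=X$, and $\hat u\equiv u$ modulo $t^N$. By \eqref{h-defn} there is $h'\in\hat B_0$ with $h=\sum_jc_jt^{a-j}\hat u^j+t^Nh'$. Set $\hat\sigma:=\hat u^{-e}(s+h')$. Since $N-a=-e$, we obtain
\begin{equation}\label{parametrization}
\iota(x)=(\hat u/t)^m,\qquad\iota(y)=\phi(\hat u/t)+\hat\sigma\,(\hat u/t)^e.
\end{equation}
Let $\sigma$ be the residue of $\hat\sigma$. It has degree one in $s$ with invertible leading coefficient, so that $B/tB=(B_0/tB_0)[\sigma]$ is a polynomial ring in $\sigma$. By \eqref{residue-ring}, $\bar u$ is transcendental over $k$. Hence $\bar u$ and $\sigma$ are algebraically independent over $k$.

Let $\Phi=\sum_df_dt^d$ be a non-zero element of $k[x,y,t,t^{-1}]$, where $f_d\in k[x,y]$. Write $\tilde f_d=\sum_jg_{d,j}(\eta)\xi^j$ and set $\mu:=\min\{d-\delta(f_d):f_d\ne0\}$. Identity \eqref{parametrization} gives
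\[
\iota(\Phi)=\sum_{d,j}g_{d,j}(\hat\sigma)\,\hat u^j\,t^{d-j}.
\]
It follows that $t^{-\mu}\iota(\Phi)$ lies in $\hat B_0[s]$ and has residue
\begin{equation}\label{residue-formula}
\sum_dg_{d,d-\mu}(\sigma)\,\bar u^{\,d-\mu}.
\end{equation}
At least one $g_{d,d-\mu}$ is non-zero, and distinct $d$ give distinct powers of $\bar u$. So \eqref{residue-formula} is non-zero, and $\iota(\Phi)$ has $t$-adic order exactly $\mu$. In particular $\iota$ is injective. Moreover $\iota(\Phi)\in B$ iff $\mu\ge0$, that is, iff $\Phi\in\rees_\delta$. In that case the residue of $\iota(\Phi)$ is $\sum_dg_{d,d}(\sigma)\bar u^d$, whereas $\lambda(\Phi)=\sum_dg_{d,d}(\eta)\xi^d$. This proves both assertions.
\end{proof}

\subsection{The fibres over $t\ne0$}

Let $U$ be an indeterminate, and consider the polynomials
\begin{equation}\label{F-defn}
w:=\frac{X-U^m}{t^N},\qquad F:=(t-Ur)(w-r)-U+1=Ur^2-(t+Uw)\,r+(tw-U+1)
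\end{equation}
in the variables $U,r$ with coefficients in $R$.

\begin{lemma}\label{presentation-lemma}
$B[1/t]\cong R[U,r]/(F)$ as an $R$-algebra.
\end{lemma}

\begin{proof}
We have $B=k[p,q,r,s,U]/(pq-U+1)$. In the polynomial ring $k[p,q,r,s,U]$ replace the variable $p$ by $t=p+Ur$, and invert $t$. Next replace $s$ by $Y=h+t^Ns$, which is possible because $h$ does not involve $s$. Finally replace $q$ by $X=U^m+t^N(q+r)$. In the new variables $p=t-Ur$ and $q=w-r$, so that the relation $pq-U+1$ becomes $F$.
\end{proof}

\begin{lemma}\label{irreducible-lemma}
For every homomorphism from $R$ to a field $K$, the image of $F$ in $K[U,r]$ is irreducible.
\end{lemma}

\begin{proof}
We keep the same letters for the images. Note that $K$ has characteristic zero and $t\ne0$ in $K$. View $F$ as a quadratic polynomial in $r$ over $K[U]$. It is primitive, since its coefficients $U$ and $-(t+Uw)$ are coprime. By Gauss's lemma it suffices to show that its discriminant
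\[
(t+Uw)^2-4U(tw-U+1)=P^2+4U(U-1),\qquad P:=t-Uw,
\]
is not a square in $K[U]$. Suppose it equals $Q^2$. Then $(Q-P)(Q+P)=4U(U-1)$, so both factors have degree at most $2$, and so does their difference $2P$. But $\deg P=m+1\ge3$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Assertion \ref{closed-assertion}]
Let $R':=R[z_1,\ldots,z_l]$ and $B':=B[1/t][z_1,\ldots,z_l]$. Then $R'$ is a unique factorization domain by Assertion \ref{rees-assertion}, and $B'=R'[U,r]/(F)$ by Lemma \ref{presentation-lemma}. In the lexicographic order with $r>U$, the largest monomial of $F$ is $Ur^2$, and its coefficient is $1$. Hence $B'$ is a free $R'$-module, with the monomials not divisible by $Ur^2$ as a basis.

Let $\pi$ be a prime element of $R'$ and $K:=\Frac(R'/\pi R')$. Being free over $R'/\pi R'$, the ring $B'/\pi B'$ embeds into $K[U,r]/(F)$, which is a domain by Lemma \ref{irreducible-lemma}. Thus $\pi$ remains prime in $B'$.

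Now let $f,g\in B'$ with $fg\in R'\setminus\{0\}$. Factor $fg$ into prime elements of $R'$. As these are prime in $B'$, each of $f$ and $g$ is a product of some of them and a unit of $B'$. The units of $B'$ are of the form $ct^i$ and lie in $R'$. Therefore $f,g\in R'$.
\end{proof}

\begin{rem}\label{not-lnd}
Let $L:=\Frac R$. If $R\cap B$ were the kernel of a locally nilpotent derivation of $B$, then $L[U,r]/(F)$ would be a polynomial ring in one variable over $L$ (see \cite[Chapter 1]{freudenburg-book}). It would then be integral over $L[U]$. But the minimal polynomial of $r$ over $L(U)$ is $F/U$, whose coefficients are not all in $L[U]$. This justifies the statement in Remark \ref{lnd-remark}.
\end{rem}

\section{Proof of Proposition \ref{special-prop}}\label{sec-special}

In this section $\delta$ is given by \eqref{special}, so that $\tilde x=\xi^5$ and $\tilde y=\xi^2+\xi^{-5}+\eta\xi^{-6}$. We expand polynomials in powers of one monic element, in the manner of MacLane \cite{maclane}. The obstruction behind Assertion \ref{strict-assertion} is the term $x^{-1}y^4$ of the last key form of $\delta$, as in \cite{mondal}.

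\subsection{A basis adapted to two degrees}

In $\Lambda:=k[x,x^{-1},y]$ set
\[
z:=y-x^{-1},\qquad G:=z^5-x^2.
\]
Since $\tilde z=\xi^2+\eta\xi^{-6}$, we have $\lt(z)=\xi^2$ and $\lt(G)=5\eta\xi^2$. Every integer $\varepsilon$ can be written uniquely as $\varepsilon=5i+2l$ with $i\in\zz$ and $0\le l\le4$. We call $\varepsilon$ {\em good} if $i\ge0$, and {\em bad} otherwise. Good integers are non-negative, and bad integers are at most $3$. For $j\ge0$ define
\[
M_{\varepsilon,j}:=x^iz^lG^j,\qquad M^0_{\varepsilon,j}:=x^iy^l(y^5-x^2)^j.
\]
Both $z^lG^j$ and $y^l(y^5-x^2)^j$ are monic in $y$ of degree $l+5j$. Hence each of the two families is a $k$-basis of $\Lambda$, and the $M^0_{\varepsilon,j}$ with $\varepsilon$ good form a basis of $k[x,y]$. For $f=\sum c_{\varepsilon,j}M_{\varepsilon,j}$, let $\supp f$ be the set of pairs $(\varepsilon,j)$ with $c_{\varepsilon,j}\ne0$. Let $\omega$ be the weighted degree on $\Lambda$ with $\omega(x)=5$ and $\omega(y)=2$.

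\begin{lemma}\label{basis-lemma}
Let $f\in\Lambda\setminus\{0\}$.
\begin{enumerate}
\item $\delta(f)$ is the maximum of $\varepsilon+2j$ on $\supp f$, and $\deg_\eta\lt(f)$ is the largest $j$ among the pairs which attain this maximum.
\item $\omega(f)$ is the maximum of $\varepsilon+10j$ on $\supp f$. If $f\in k[x,y]$, then $\varepsilon$ is good for every pair which attains this maximum.
\end{enumerate}
\end{lemma}

\begin{proof}
The leading terms $\lt(M_{\varepsilon,j})=(5\eta)^j\xi^{\varepsilon+2j}$ are linearly independent, which gives the first assertion. The leading form of $M_{\varepsilon,j}$ with respect to $\omega$ is $M^0_{\varepsilon,j}$, of weighted degree $\varepsilon+10j$. These forms are also linearly independent. So the leading form of $f$ is $\sum c_{\varepsilon,j}M^0_{\varepsilon,j}$, where the sum runs over the pairs which maximize $\varepsilon+10j$. If $f$ is a polynomial, then so is its leading form, and only good $\varepsilon$ occur in this sum.
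\end{proof}

\subsection{Proofs of the assertions}

\begin{proof}[Proof of Assertion \ref{strict-assertion}]
Let $f\in k[x,y]$ be non-constant, and let $(\varepsilon,j)\in\supp f$ satisfy $\varepsilon+2j=\delta(f)$. By Lemma \ref{basis-lemma} it suffices to prove that $\varepsilon>0$. Let $(\varepsilon',j')\in\supp f$ be any pair with $\varepsilon'+10j'=\omega(f)$. Then $\varepsilon'$ is good, and
\[
\varepsilon+2j\ge\varepsilon'+2j',\qquad\varepsilon'+10j'\ge\varepsilon+10j.
\]
Adding these inequalities gives $j'\ge j$. Therefore $\varepsilon\ge\varepsilon'+2(j'-j)\ge0$.

Assume that $\varepsilon=0$. Then $(\varepsilon',j')=(0,j)$. So $\delta(f)=2j$, and the leading form of $f$ with respect to $\omega$ is $c(y^5-x^2)^j$, where $c:=c_{0,j}\ne0$. Since $f$ is non-constant, $j\ge1$. Since $f$ is a polynomial of weighted degree $10j$, its only term of degree at least $5j$ in $y$ is $cy^{5j}$. Hence $f-cG^j$ is a combination of basis elements of degree less than $5j$ in $y$. The only one of these which contains the monomial $x^{-1}y^{5j-1}$ is
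\[
M_{3,j-1}=x^{-1}z^4G^{j-1}.
\]
It does not occur in $f$, because $3+2(j-1)>\delta(f)$. So the coefficient of $x^{-1}y^{5j-1}$ in $f$ is the same as in $cG^j$, namely $-5jc$. This is non-zero in characteristic zero, which contradicts $f\in k[x,y]$.
\end{proof}

\begin{proof}[Proof of Assertion \ref{sequence-assertion}]
Start with $g:=G^n$. As long as $\supp g$ contains a pair $(\varepsilon,j)$ with $\varepsilon$ good, choose such a pair with $\varepsilon+10j$ maximal, and subtract from $g$ the polynomial $cM^0_{\varepsilon,j}$, where $c$ is the coefficient of $M_{\varepsilon,j}$ in $g$. This removes $(\varepsilon,j)$ from the support. By Lemma \ref{basis-lemma}, the only other coefficients which change are those of basis elements of smaller weighted degree. There are finitely many pairs with $\varepsilon$ good and $\varepsilon+10j\le10n$, so the process stops. Let $f_n\in k[x,y]$ be the sum of the subtracted polynomials.

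The first step removes $(0,n)$. Hence $\supp f_n$ consists of $(0,n)$ and of pairs $(\varepsilon,j)$ with $\varepsilon$ bad and $\varepsilon+10j<10n$. In particular $f_n$ is non-constant. For a pair of the second kind there are two cases:
\begin{itemize}
\item if $j\ge n$, then $\varepsilon+2j<10n-8j\le2n$;
\item if $j\le n-1$, then $\varepsilon+2j\le2n+1$, with equality only for $(\varepsilon,j)=(3,n-1)$.
\end{itemize}
Thus $\delta(f_n)$ is $2n$ or $2n+1$. If it were $2n$, the pair $(0,n)$ would give $\deg_\eta\lt(f_n)\ge n$, contrary to Assertion \ref{strict-assertion}. So $\delta(f_n)=2n+1$ and $\deg_\eta\lt(f_n)=n-1$.
\end{proof}

\begin{example}
The polynomials $y^5-x^2$ and $(y^5-x^2)^2-25y^3$ have leading terms $5\xi^3$ and $50\eta\xi^5$. They satisfy Assertion \ref{sequence-assertion} for $n=1$ and $n=2$ respectively.
\end{example}

\begin{proof}[Proof of Assertion \ref{local-assertion}]
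Since $\delta(x)=5$, the localization of $\rees_\delta$ at $xt^5$ is $\bigoplus_d\{f\in\Lambda:\delta(f)\le d\}t^d$. By Lemma \ref{basis-lemma} it is spanned by the elements $M_{\varepsilon,j}t^d$ with $d\ge\varepsilon+2j$. It is therefore generated by $t$, $(xt^5)^{\pm1}$, $zt^2$ and $Gt^2$. The extension of $\lambda$ to the localization maps these generators to $0$, $\xi^{\pm5}$, $\xi^2$ and $5\eta\xi^2$, which generate $k[\xi,\xi^{-1},\eta]$.
\end{proof}

\begin{thebibliography}{CGM15}

\bibitem[BD09]{bd} S.~M. Bhatwadekar and D.~Daigle. On finite generation of kernels of locally nilpotent $R$-derivations of $R[X,Y,Z]$. {\em J. Algebra} 322 (2009).

\bibitem[Bon02]{bonnet} P.~Bonnet. Surjectivity of quotient maps for algebraic $(\cc,+)$-actions and polynomial maps with contractible fibers. {\em Transform. Groups} 7 (2002), 3--14.

\bibitem[CGM15]{cgm} S.~Chakraborty, R.~V. Gurjar and M.~Miyanishi. Factorially closed subrings of commutative rings. {\em Algebra Number Theory} 9 (2015), 1137--1158.

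\bibitem[DF99]{df} D.~Daigle and G.~Freudenburg. A counterexample to Hilbert's fourteenth problem in dimension 5. {\em J. Algebra} 221 (1999), 528--535.

\bibitem[FJ04]{fj} C.~Favre and M.~Jonsson. {\em The valuative tree}. Lecture Notes in Mathematics 1853, Springer, 2004.

\bibitem[Fre00]{freudenburg-six} G.~Freudenburg. A counterexample to Hilbert's fourteenth problem in dimension six. {\em Transform. Groups} 5 (2000), 61--71.

\bibitem[Fre17]{freudenburg-book} G.~Freudenburg. {\em Algebraic theory of locally nilpotent derivations}. Second edition, Springer, 2017.

\bibitem[Kur04]{kuroda-four} S.~Kuroda. A counterexample to the fourteenth problem of Hilbert in dimension four. {\em J. Algebra} 279 (2004), 126--134.

\bibitem[Kur05a]{kuroda-three} S.~Kuroda. A counterexample to the fourteenth problem of Hilbert in dimension three. {\em Michigan Math. J.} 53 (2005), 123--132.

\bibitem[Kur05b]{kuroda-der} S.~Kuroda. Fields defined by locally nilpotent derivations and monomials. {\em J. Algebra} 293 (2005), 395--406.

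\bibitem[Kur18]{kuroda-mod} S.~Kuroda. Hilbert's fourteenth problem and field modifications. arXiv:1803.08002.

\bibitem[Mac36]{maclane} S.~MacLane. A construction for absolute values in polynomial rings. {\em Trans. Amer. Math. Soc.} 40 (1936), 363--395.

\bibitem[Mat86]{matsumura} H.~Matsumura. {\em Commutative ring theory}. Cambridge University Press, 1986.

\bibitem[Mon13]{mondal} P.~Mondal. An effective criterion for algebraic contractibility of rational curves. arXiv preprint, 2013.

\bibitem[MN13]{mn} P.~Mondal and T.~Netzer. How fast do polynomials grow on semialgebraic sets? arXiv:1305.1215.

\bibitem[Nag59]{nagata} M.~Nagata. On the 14-th problem of Hilbert. {\em Amer. J. Math.} 81 (1959), 766--772.

\bibitem[Rob90]{roberts} P.~Roberts. An infinitely generated symbolic blow-up in a power series ring and a new counterexample to Hilbert's fourteenth problem. {\em J. Algebra} 132 (1990), 461--473.

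\bibitem[Zar54]{zariski} O.~Zariski. Interpr\'etations alg\'ebrico-g\'eom\'etriques du quatorzi\`eme probl\`eme de Hilbert. {\em Bull. Sci. Math.} 78 (1954), 155--168.

\end{thebibliography}

\end{document}
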